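\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Mull}{\mathscr{M}}
\newcommand{\sch}{\mathsf{s}}
\newcommand{\pw}{\mathsf{p}}
\newcommand{\hh}{\mathsf{h}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\val}{val}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\newtheorem{nota}[defn]{Notation}
\newtheorem{noth}[defn]{}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}

\begin{document}

\begin{center}
{\Large\bf Signed Young Lattices and Specht Modules\\[3pt] of Hecke Algebras}

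\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Danz and Lim found the signed Young module label of each simple Specht module of a symmetric group in odd characteristic. We extend their theorem in two directions. For Hecke algebras of type $A$, in every quantum characteristic $e\geq2$, we show that a Specht lattice is a signed Young lattice if and only if its partition satisfies the James--Mathas condition, and we determine its label. This labels the simple Specht modules over every field and for every parameter $q\neq-1$. We then treat arbitrary partitions. Cutting a partition after any row gives an explicitly labelled signed Young lattice, and we prove that its character factorizes into those of two Young lattices exactly when no hook length in a certain rectangle is divisible by $e$. Its endomorphism algebra then factorizes as well.
\end{abstract}

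\section{Introduction}

Inducing one-dimensional modules from Young subgroups to a symmetric group, and taking direct summands, produces the signed Young modules. In characteristic $p\geq3$, Donkin \cite{Do2} labelled the indecomposable ones by pairs of partitions $(\alpha|p\beta)$. Hemmer \cite{He} proved that all simple Specht modules are among them, and Danz and Lim \cite[Theorem 5.1]{DL} identified the labels: a simple Specht module $S^\lambda$ is isomorphic to $Y(\Phi(\lambda))$, for an explicit map $\Phi$.

Specht modules and signed Young modules also exist for the Iwahori--Hecke algebras of type $A$. For $q\neq-1$, Fayers \cite{Fa1,Fa2} and Lyle \cite{Ly} showed that the simple Specht modules are those indexed by the {\sl JM-partitions} of James and Mathas. The simple modules of the $q$-Schur superalgebra, which correspond to the indecomposable signed Young modules, were classified by Du, Gu and Wang \cite{DGW} at odd roots of unity in characteristic $0$, and by Du, Lin and Zhou \cite{DLZ} in characteristic different from $2$. We know of no version of Hemmer's theorem, or of the labelling, in this setting.

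Our main result, Theorem~\ref{T:main}, has no exceptional parameter or characteristic. Over a complete discrete valuation ring, and in any quantum characteristic $e\geq2$, it says that the Specht lattice $S^\lambda$ is a signed Young lattice if and only if $\lambda$ is a JM-partition, and that in this case
\[S^\lambda\cong Y(\Phi(\lambda))\,.\]
Reducing to the residue field labels the simple Specht modules of every Hecke algebra of type $A$ with $q\neq-1$ (Corollary~\ref{C:field}). The case $q=1$ of that corollary is the theorem of Danz and Lim. For $e=2$ the statement about simple modules is false, as $S^{(2,2)}$ shows \cite{He}, but the statement about lattices still holds. For decompositions of some Specht modules into Young modules when $e=2$, see Donkin and Geranios \cite{DG}.

Our second result, Theorem~\ref{T:product}, removes the simplicity hypothesis, and seems to be new for symmetric groups too. Take any partition $\lambda$ and any $r\geq0$. Then $\lambda=[\mu,\nu]$ consists of an $r\times\lambda_{r+1}$ rectangle, a partition $\mu$ to its right, and the conjugate of a partition $\nu$ below it. We define a label $\Phi_r(\lambda)$ such that $S^\lambda$ occurs exactly once in the character of $Y(\Phi_r(\lambda))$. We prove that
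\[\ch Y(\Phi_r(\lambda))=\sum_{\sigma,\tau}(Y^\mu:\sigma)\,(Y^\nu:\tau)\,\ch S^{[\sigma,\tau]}\]
if and only if no hook length in the rectangle is divisible by $e$. Here $(Y^\mu:\sigma)$ is the multiplicity of $S^\sigma$ in the character of the Young lattice $Y^\mu$. The labelling of Specht modules comes from the case where this sum has a single term. For symmetric groups in odd characteristic, the case of a $1\times1$ rectangle amounts to the known structure of $M((a)|(b))$; see \cite{GLOW}. When the condition fails, we show that further constituents appear, but we do not determine them.

\medskip

The proofs in \cite{Fa2,He,DL} pass through Rouquier blocks, and that in \cite{DL} also uses vertices. We use neither. Our first ingredient is Serganova's odd reflection, which Brundan and Kujawa \cite{BK} brought to the symmetric groups. The condition on the rectangle is a modular form of typicality in the sense of Kac \cite{Ka}. It makes one lattice a summand of two very different signed permutation lattices, and this confines its character. Our second ingredient gives both converses. It plays the Murnaghan--Nakayama rule against the positivity of tensor products with Frobenius twists.

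\medskip

Section~\ref{S:prelim} fixes notation and states the results that we quote. In Section~\ref{S:young} we parametrize the signed Young lattices and extend the twisting formula of \cite{DL} to them. Section~\ref{S:product} contains the product formula, and Section~\ref{S:JM} the combinatorics of JM-partitions. The main theorem is proved in Section~\ref{S:label}, and Section~\ref{S:conseq} passes to fields. Two facts about Schur superalgebras are needed in greater generality than we can quote, so we prove them in Appendix~\ref{S:app}.

\section{Preliminaries}\label{S:prelim}

\begin{nota}\label{N:ring}
Let $\OO$ be a complete discrete valuation ring with maximal ideal $\mathfrak m$, field of fractions $K$, and residue field $F$ of characteristic $p\geq0$. Let $q\in\OO^\times$, and put $[k]:=1+q+\cdots+q^{k-1}$. We assume that $[k]\neq0$ for all $k\geq1$, and that some $[k]$ with $k\geq1$ lies in $\mathfrak m$. The least such $k$ is the {\sl quantum characteristic} $e\geq2$, and $[k]\in\mathfrak m$ if and only if $e\mid k$.

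For symmetric groups, take a $p$-modular system and $q=1$. For a Hecke algebra over an arbitrary field $F$, with a parameter $\bar q$ of finite quantum characteristic, take $\OO=F[[t]]$ and $q=\bar q+t$.

Put $\cD:=\{e\}$ if $p=0$, and $\cD:=\{e,ep,ep^2,\ldots\}$ if $p>0$. For $d\in\cD$, the value at $q$ of the $d$th cyclotomic polynomial lies in $\mathfrak m$. We write $\val(h)$ for the number of elements of $\cD$ that divide $h$.
\end{nota}

\begin{noth}\label{N:part}{\bf Partitions and beads.}
(a) We write $\lambda'$ for the conjugate of $\lambda$, $h_\lambda(i,j)$ for its hook lengths, $\unrhd$ for dominance, and $\#$ for concatenation. Put $\lambda_{\leq r}:=(\lambda_1,\ldots,\lambda_r)$ and $\lambda_{>r}:=(\lambda_{r+1},\lambda_{r+2},\ldots)$. There is a unique $e$-restricted partition $\lambda(0)$ such that $\lambda-\lambda(0)$ is $e$ times a partition. A {\sl corner} of $\lambda$ is a partition obtained by deleting some initial rows and some initial columns, possibly none.

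(b) The integers $\lambda_i-i$, for $i\geq1$, are the {\sl beads} of $\lambda$, and all other integers are its {\sl gaps}. Nodes correspond to pairs $(g,b)$ with $g$ a gap, $b$ a bead and $g<b$. The hook length is $b-g$, and the nodes in one column share the gap $g$. The row lengths of the rim hook of $(g,b)$ are the successive differences in the increasing list made of $g$ and the beads in $(g,b]$. Its column lengths are the successive differences in the list made of the gaps in $[g,b)$ and $b$.
\end{noth}

\begin{noth}{\bf Hecke algebras and lattices.}
Let $H_n$ be the Hecke algebra of $\mathfrak S_n$ over $\OO$. Its generators $T_1,\ldots,T_{n-1}$ satisfy the braid relations and $(T_k-q)(T_k+1)=0$. A {\sl lattice} is an $H_n$-module that is free of finite rank over $\OO$. Lattices satisfy the Krull--Schmidt theorem, and $X\mid X'$ means that $X$ is isomorphic to a summand of $X'$. Induction from $H_a\otimes H_b$ to $H_{a+b}$ is written $X\circ X'$, and $X\circ X'\cong X'\circ X$.

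The algebra $K\otimes H_n$ is split semisimple. Let $(X:\lambda)$ be the multiplicity in $K\otimes X$ of the simple module indexed by $\lambda$. If it is non-zero we call $\lambda$ a {\sl constituent} of $X$. The {\sl character} of $X$ is the symmetric function $\ch X:=\sum_\lambda(X:\lambda)\sch_\lambda$, so that $\ch(X\circ X')=\ch X\cdot\ch X'$. Here $\sch_\lambda$, $\hh_k$ and $\pw_k$ denote Schur functions, complete symmetric functions and power sums, and $\langle\ ,\ \rangle$ is the usual inner product \cite{Mac}.

For compositions $\alpha$ and $\beta$, let $M(\alpha|\beta)$ be induced from the rank one lattice of the parabolic subalgebra $H_\alpha\otimes H_\beta$ on which the generators of $H_\alpha$ act as $q$ and those of $H_\beta$ as $-1$. A {\sl signed Young lattice} is a summand of a direct sum of such lattices. Twisting by the automorphism $T_k\mapsto q-1-T_k$ is written $X^\sharp$. It conjugates the constituents, and $M(\alpha|\beta)^\sharp\cong M(\beta|\alpha)$.
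\end{noth}

\begin{noth}\label{N:known}{\bf Specht lattices and Young lattices.}
We quote the following facts.

(a) The Specht lattice $S^\lambda$ of Dipper and James \cite{DJ1} is the pure sublattice of $M^\lambda:=M(\lambda|\varnothing)$ with character $\sch_\lambda$. It is a quotient of $M(\varnothing|\lambda')$, in which $\lambda$ has multiplicity $1$. Its reduction $S^\lambda_F:=F\otimes S^\lambda$ is the Specht module over $F$.

(b) The {\sl Young lattice} $Y^\lambda$ is the indecomposable summand of $M^\lambda$ with constituent $\lambda$. One has $(Y^\lambda:\lambda)=1$, and all its constituents dominate $\lambda$. The $Y^\pi$ with $\pi$ $e$-restricted are exactly the indecomposable projective lattices \cite[\S\S4.3--4.4]{Do1}. So $(Y^\pi)^\sharp\cong Y^{\Mull(\pi)}$ defines an involution $\Mull$ on $e$-restricted partitions, the {\sl Mullineux map}.

(c) Two partitions of $n$ lie in the same block if and only if they have the same $e$-core, or equivalently the same multiset of $e$-residues \cite[Corollary 5.38]{Mat}.

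(d) Call $\mu$ a {\sl Carter partition} if $\val(h_\mu(i,j))$ is constant on each column. Such a partition is $e$-regular, and $S^\mu_F$ is simple by a theorem of James and Mathas \cite{JM}; see \cite[Corollary 5.43]{Mat}. For $e$-regular $\mu$, the invariant form of $F\otimes M^\mu$ is non-zero on $S^\mu_F$ \cite{DJ1}. For a Carter partition it is therefore non-degenerate there. So $S^\mu$ is an orthogonal summand of $M^\mu$, and $Y^\mu\cong S^\mu$.
\end{noth}

\begin{noth}\label{N:super}{\bf Supersymmetric functions.}
For finite sets of variables $x$ and $y$, let $f\mapsto f(x|y)$ be the ring homomorphism with $\pw_k(x|y)=\pw_k(x)+(-1)^{k-1}\pw_k(y)$. The following facts are standard; see \cite{BR} and \cite[I.5]{Mac}.

(a) The coefficient of $x^\alpha y^\beta$ in $\sch_\rho(x|y)$ is $(M(\alpha|\beta):\rho)$.

(b) The total degree of $\sch_\rho(x|y)$ in $x_1,\ldots,x_k,y_1,\ldots,y_l$ is at most the number of nodes of $\rho$ that lie in the first $k$ rows or in the first $l$ columns.

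(c) The part of $\sch_\rho(x|y)$ of degree $|\rho_{\leq k}|$ in $x_1,\ldots,x_k$ is $\sch_{\rho_{\leq k}}(x_1,\ldots,x_k)\,\sch_{\rho_{>k}}(x_{k+1},\ldots|y)$.
\end{noth}

\section{Signed Young Lattices, Highest Weights, and Twisting}\label{S:young}

This section follows the highest weight approach of \cite{Do2,BK,DLZ}. We work over $\OO$, so that $e=2$ and $p=2$ are included.

\begin{noth}{\bf Alphabets and weights.}
An {\sl alphabet} $I$ is a finite totally ordered set of letters, each declared even or odd. Let $I(r|s)$ consist of $r$ even letters followed by $s$ odd letters. The lattice $V=V(I,n)$ has a basis $v_{\mathbf i}$ indexed by the words $\mathbf i\in I^n$, with
\[T_kv_{\mathbf i}=\begin{cases}
v_{\mathbf i^*}&\text{if }i_k<i_{k+1},\\
qv_{\mathbf i^*}+(q-1)v_{\mathbf i}&\text{if }i_k>i_{k+1},\\
qv_{\mathbf i}&\text{if $i_k=i_{k+1}$ is even},\\
-v_{\mathbf i}&\text{if $i_k=i_{k+1}$ is odd}.
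\end{cases}\]
Here $\mathbf i^*$ is $\mathbf i$ with places $k$ and $k+1$ exchanged. A {\sl weight} is a tuple $\gamma\in\Z_{\geq0}^I$ with sum $n$. Weights are ordered by dominance, that is, by their sums over the initial segments of $I$.

The words of content $\gamma$ span a summand $M(\gamma)$ of $V$, generated by the weakly increasing word. It is isomorphic to $M(\alpha|\beta)$, where $\alpha$ and $\beta$ list the entries of $\gamma$ at the even and the odd letters. We say that $\gamma$ is a {\sl weight of} an indecomposable lattice $Y$ if $Y\mid M(\gamma)$. This does not depend on the order of $I$. Reversing all parities and replacing $Y$ by $Y^\sharp$ preserves the multiplicity of $Y$ as a summand of $M(\gamma)$. We refer to this as {\sl symmetry}.
\end{noth}

\begin{noth}\label{N:schur}{\bf The Schur superalgebra.}
Put $\cS=\cS(I,n):=\End_{H_n}(V)$, and let $\xi_\gamma\in\cS$ be the projection onto $M(\gamma)$. The indecomposable summands $Y$ of $V$ correspond, up to isomorphism, to the simple $\cS$-modules $L_Y$. For an idempotent $f\in\cS$, the multiplicity of $Y$ as a summand of $fV$ is the dimension of $fL_Y$ over $\End(L_Y)$.

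The {\sl type} of a pair of words $(\mathbf i,\mathbf j)$ is the matrix $A$ with $A_{ab}=|\{t: i_t=a,\ j_t=b\}|$. It is {\sl admissible} if $A_{ab}\leq1$ whenever $a$ and $b$ have different parities. Let $A$ be admissible with column sums $\gamma$, and let $\mathbf j$ be the weakly increasing word of content $\gamma$. Define $\phi_A\in\cS\xi_\gamma$ by
\[\phi_A(v_{\mathbf j})=\sum_{(\mathbf i,\mathbf j)\text{ of type }A}(-q)^{-N(\mathbf i)}v_{\mathbf i}\,,\]
where $N(\mathbf i)$ counts the pairs $t<u$ with $j_t=j_u$ odd and $i_t>i_u$.

These elements form a basis of $\cS$ \cite[5.8]{DR}. Indeed, $v_{\mathbf j}$ may be sent to exactly those vectors on which each $T_k$ with $j_k=j_{k+1}$ acts by the same scalar as on $v_{\mathbf j}$. These equations determine the coefficients of each type up to a common factor. For a non-admissible type they force that factor to be zero, because $1+q\neq0$.

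We call $\phi_A$ {\sl raising} if $A$ is upper triangular, and {\sl lowering} if $A$ is lower triangular. Diagonal matrices give the $\xi_\gamma$. Any other raising element strictly increases weights, and any other lowering element strictly decreases them.
\end{noth}

The next proposition and Lemma~\ref{L:odd} are proved in Appendix~\ref{S:app}.

\begin{prop}\label{P:tri}
The algebra $\cS$ is spanned by the products $\phi_B\phi_C$ with $\phi_B$ lowering and $\phi_C$ raising.
\end{prop}

\begin{cor}\label{C:hw}
Every indecomposable summand $Y$ of $V$ has a {\sl highest weight} $\gamma$, which dominates all its weights. This weight determines $Y$. Moreover, $\dim_F\xi_\gamma L_Y=1$ and $\End(L_Y)=F$.
\end{cor}

\begin{proof}
Let $\gamma$ be a maximal weight of $Y$, and let $0\neq v\in\xi_\gamma L_Y$. The non-diagonal raising elements kill $v$. So $L_Y=\cS v$ is spanned by the images of $v$ under the lowering elements. Hence $\gamma$ dominates all weights of $Y$, and $\xi_\gamma L_Y=Fv$, which gives $\End(L_Y)=F$.

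The quotient of $\xi_\gamma\cS\xi_\gamma$ by the maps that factor through higher weights is spanned by the identity. It therefore has only one simple module. This module is $\xi_\gamma L_Y$, and it determines $L_Y$.
\end{proof}

Permuting the entries at letters of one parity does not change the isomorphism class of $M(\gamma)$. So the even entries of a highest weight form a partition, and so do the odd entries. If $I$ begins with at least $\alpha_1'$ even letters, then $Y^\alpha$ has highest weight $(\alpha,0,\ldots,0)$, by \ref{N:super}(a),(b).

\begin{lem}[Odd reflection]\label{L:odd}
Let $a<b$ be adjacent letters of different parities, and let $Y$ have highest weight $\gamma$. Exchange $a$ and $b$ in the order of $I$. If $e\mid\gamma_a+\gamma_b$, then the highest weight of $Y$ is still $\gamma$. Otherwise it is obtained from $\gamma$ by subtracting $1$ from $\gamma_a$ and adding $1$ to $\gamma_b$.
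\end{lem}

\begin{noth}\label{N:pos}{\bf Formal characters.}
Attach variables $x_1,x_2,\ldots$ to the even letters and $y_1,y_2,\ldots$ to the odd ones. Let $\ell_Y$ be the polynomial whose coefficient at the monomial of $\gamma$ is $\dim_F\xi_\gamma L_Y$. By Corollary~\ref{C:hw} the $\ell_Y$ are linearly independent. Decomposing each $M(\gamma)$ and using \ref{N:super}(a) gives
\begin{equation}\label{E:pair}
f(x|y)=\sum_Y\langle\ch Y,f\rangle\,\ell_Y
\end{equation}
for every symmetric function $f$ of degree $n$. We say that $Y$ {\sl occurs} in a combination of the $\ell_Z$ if the coefficient of $\ell_Y$ is non-zero. The combination is {\sl positive} if its coefficients are non-negative integers. The formal character of a finite-dimensional $F\otimes\cS$-module is positive, and so is each $\sch_\rho(x|y)$. If $Y$ occurs in a positive polynomial, then that polynomial contains every monomial of $\ell_Y$.

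{\sl Products of positive polynomials are positive.} Indeed, $V(I,a+b)$ restricts to $V(I,a)\boxtimes V(I,b)$, so $\cS(I,a+b)\subseteq\cS(I,a)\otimes\cS(I,b)$. This makes $L_Y\otimes L_Z$ an $\cS(I,a+b)$-module with formal character $\ell_Y\ell_Z$.
\end{noth}

The next lemma is a form of truncation to a Levi subgroup; compare \cite[\S4.2]{Do1}. Split $I$ into an initial segment $I_1$ and its complement $I_2$. The {\sl level} of a weight is the sum of its entries on $I_1$, and the level of $Y$ is that of its highest weight.

\begin{lem}\label{L:levi}
Let $Y$ have highest weight $\gamma$, of level $a$. Let $\xi$ be the sum of the $\xi_\delta$ of level $a$, and put $\cS_1:=\cS(I_1,a)$ and $\cS_2:=\cS(I_2,n-a)$.

{\rm (a)} One has $\xi\cS\xi=\cS_1\otimes\cS_2+J$, where $J$ is spanned by the maps that factor through some $M(\delta)$ of level greater than $a$.

{\rm (b)} One has $\xi L_Y\cong L_{Y_1}\boxtimes L_{Y_2}$, where the highest weight of $Y_i$ is the restriction of $\gamma$ to $I_i$. The lattice $Y_1\circ Y_2$ is the direct sum of $Y$ and indecomposable lattices of level greater than $a$.

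{\rm (c)} If $I_1$ consists of $k$ even letters and $|\rho_{\leq k}|=a$, then $(Y:\rho)=(Y_1:\rho_{\leq k})(Y_2:\rho_{>k})$.
\end{lem}

\begin{proof}
We have $\xi V=V(I_1,a)\circ V(I_2,n-a)$. This identifies $\cS_1\otimes\cS_2$ with the span of the $\phi_A\in\xi\cS\xi$ with $A$ block diagonal. Consider a non-zero product $\phi_B\phi_C\in\xi\cS\xi$ as in Proposition~\ref{P:tri}. Its intermediate weight has level at least $a$, and if the level is $a$ then $B$ and $C$ are block diagonal. This proves (a).

As $J$ kills $\xi L_Y$, this is a simple $\cS_1\otimes\cS_2$-module, which gives the first claim of (b). Let $f_i\in\cS_i$ be a projection onto $Y_i$. The multiplicity of $Z$ in $Y_1\circ Y_2$ is $\dim(f_1\otimes f_2)L_Z$. For $Z$ of level less than $a$ this is $0$. For $Z$ of level $a$ it is $1$ if $Z$ has highest weight $\gamma$, and $0$ otherwise.

For (c), take the terms of level $a$ in (\ref{E:pair}) with $f=\sch_\rho$. By \ref{N:super}(b),(c),
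\[\sch_{\rho_{\leq k}}(x_1,\ldots,x_k)\,\sch_{\rho_{>k}}(x_{k+1},\ldots|y)=\sum_{Z\text{ of level }a}(Z:\rho)\,\ell_{Z_1}\ell_{Z_2}\,.\]
Expand the left side by (\ref{E:pair}) and compare the coefficients of $\ell_{Y_1}\ell_{Y_2}$.
\end{proof}

For a lattice $X$, let $X^{(a)}$ be the set of vectors on which $T_1,\ldots,T_{a-1}$ act as $q$. It is an $H_{n-a}$-lattice with character $\sum_\rho(X:\rho)\sch_{\rho/(a)}$.

\begin{lem}\label{L:fixed}
{\rm (a)} If $X$ is a signed Young lattice, then so is $X^{(a)}$.

{\rm (b)} In Lemma~\ref{L:levi}, suppose that $I_1$ is one even letter and that $I_2$ has at least $n$ letters of each parity. Then $Y_2\mid Y^{(a)}$.
\end{lem}

\begin{proof}
Part (a) follows from $V(I,n)^{(a)}=V(I,a)^{(a)}\otimes V(I,n-a)$.

In (b) we have $Y_1=M^{(a)}$, the rank one lattice, and there is a split surjection $Y_1\circ Y_2\to Y$. By Frobenius reciprocity it factors through the map $Y_1\circ Y_2\to Y_1\circ Y^{(a)}$ induced by some $g:Y_2\to Y^{(a)}$. Every indecomposable summand $Z$ of $Y^{(a)}$ is a summand of $V(I_2,n-a)$. Suppose that none is isomorphic to $Y_2$. Then each component $Y_2\to Z$ of $g$ lies in the radical of $\cS_2$, and so kills $\xi L_Y$. Hence a projection onto $Y$ kills $L_Y$, which is impossible.
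\end{proof}

We also need the characters of some Frobenius twists. Write $x^d:=(x_1^d,x_2^d,\ldots)$.

\begin{lem}\label{L:frob}
Let $d\in\cD$.

{\rm (a)} The polynomials $\hh_k(x^d)$ and $\hh_{dk}(x|y)-\hh_k(x^d)$ are positive.

{\rm (b)} If $d\mid h$, then $\pw_h(x)$ is an integer combination of characters $\ell_Z\in\Z[x^d]$, and $\pw_h(y)$ is an integer combination of characters $\ell_Z\in\Z[y^d]$.
\end{lem}

\begin{proof}
Put $n=dk$. The $\cS$-module $U:=V^{(n)}$ has formal character $\hh_n(x|y)$. It has a basis $u_\gamma$, where $\gamma$ has all odd entries at most $1$ and $u_\gamma$ is the sum of the $v_{\mathbf i}$ of content $\gamma$. Let $\Gamma$ be the set of these weights whose entries are all divisible by $d$. Such weights vanish on the odd letters.

Let $\phi:M(\gamma)\to M(\delta)$ be a homomorphism with $\gamma\notin\Gamma$ and $\delta\in\Gamma$, and write $\phi(u_\gamma)=cu_\delta$. Let $\varepsilon(v)$ be the coefficient of the weakly increasing word in $\phi(v)$. Then $c=\varepsilon(u_\gamma)$, and $\varepsilon(T_jv)=q\varepsilon(v)$ for $T_j\in H_\delta$. Split $u_\gamma$ into sums over $\mathfrak S_\delta$-orbits of words. An orbit is described by a matrix $A$ with row sums $\delta$ and column sums $\gamma$. The value of $\varepsilon$ on its sum is a multiple of
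\[\prod_a\frac{[\delta_a]!}{\prod_b[A_{ab}]!}\,.\]
All $\delta_a$ are divisible by $d$, but some $A_{ab}$ is not. So this product is divisible by the $d$th cyclotomic polynomial in $q$, and $c\in\mathfrak m$.

Thus the $u_\gamma$ with $\gamma\notin\Gamma$ span a submodule of $F\otimes U$, and the quotient has character $\hh_k(x^d)$. This proves (a). Now $\pw_h(x)$ is an integer combination of products of the $\hh_k(x^d)$. These products are positive and lie in $\Z[x^d]$. This gives (b) for $x$, and symmetry gives it for $y$.
\end{proof}

\begin{lem}\label{L:mull}
Suppose that $I$ contains a segment of $m$ odd letters followed by $m$ even letters, where $m\geq n$. Let the highest weight of $Y$ have entries $\nu$ on these odd letters and $e\beta$ on these even letters, for partitions $\nu$ and $\beta$. If the $m$ even letters are moved in front of the $m$ odd ones, the entries become $\Mull(\nu(0))+e\beta$ on the even letters and $\nu-\nu(0)$ on the odd letters. All other entries are unchanged.
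\end{lem}

\begin{proof}
The move is a sequence of odd reflections. By Lemma~\ref{L:odd}, the vector that it adds to the weight depends only on the entries in the segment modulo $e$. We may therefore compute this vector from $(Y^{\nu(0)})^\sharp\cong Y^{\Mull(\nu(0))}$, with the segment as alphabet. Before the move, the highest weight of this lattice is $\nu(0)$ on the odd letters. After it, the highest weight is $\Mull(\nu(0))$ on the even letters.
\end{proof}

The {\sl label} of an indecomposable signed Young lattice $Y$ is its highest weight for $I(m|m')$, where $m,m'\geq n$. It is the most dominant pair of partitions $(\alpha|\zeta)$ with $Y\mid M(\alpha|\zeta)$, so it does not depend on $m$ and $m'$. We write $Y=Y(\alpha|\zeta)$. For $q=1$ and $p\geq3$, the first part of the next theorem is due to Donkin \cite{Do2} and the second to Danz and Lim \cite{DL}.

\begin{thm}\label{T:param}
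The labels of the indecomposable signed Young $H_n$-lattices are exactly the pairs of partitions $(\alpha|e\beta)$ with $|\alpha|+e|\beta|=n$. Moreover,
\[Y(\alpha|e\beta)^\sharp\cong Y\big(\Mull(\alpha(0))+e\beta\,\big|\,\alpha-\alpha(0)\big)\,.\]
\end{thm}

\begin{proof}
Work with $I(m|m)$, where $m>n$, and let $(\alpha|\zeta)$ be a label. Move the last even letter, whose entry is $0$, past the odd letters. If some $\zeta_j$ were not divisible by $e$, Lemma~\ref{L:odd} would give a weight with a negative entry. So $\zeta=e\beta$. The twisting formula now follows from symmetry and Lemma~\ref{L:mull}.

In particular, $Y^\alpha$ and $(Y^{e\beta})^\sharp$ have labels $(\alpha|\varnothing)$ and $(\varnothing|e\beta)$. The product of their formal characters is positive and has highest term $x^\alpha y^{e\beta}$. So $(\alpha|e\beta)$ is a label.
\end{proof}

\section{A Product Formula for Signed Young Lattices}\label{S:product}

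\begin{defn}
For a partition $\lambda$ and $r\geq0$, put $\nu:=(\lambda_{>r})'$ and
\[\Phi_r(\lambda):=\big(\lambda_{\leq r}\,\#\,\Mull(\nu(0))\ \big|\ \nu-\nu(0)\big)\,.\]
\end{defn}

For $q=1$ and $p\geq3$, the following conversion of labels is essentially that of \cite[\S6]{BK}.

\begin{prop}\label{P:cut}
The pair $\Phi_r(\lambda)$ is a label, and $(Y(\Phi_r(\lambda)):\lambda)=1$. For every alphabet that begins with $I(r|s)$, where $s\geq\lambda_{r+1}$, the lattice $Y(\Phi_r(\lambda))$ has highest weight $(\lambda_{\leq r}|\nu)$, extended by zeros.
\end{prop}

\begin{proof}
By \ref{N:super}(a),(c), $\lambda$ has multiplicity $1$ in $M(\lambda_{\leq r}|\nu)$. Let $Y$ be the indecomposable summand with this constituent. Its weights appear in $\sch_\lambda(x|y)$, so by \ref{N:super}(b) they are dominated by $(\lambda_{\leq r}|\nu)$ in every alphabet of the stated form. Now take $r$ even letters, then $n$ odd letters, then $n$ even letters. Lemma~\ref{L:mull} shows that $Y$ has label $\Phi_r(\lambda)$.
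\end{proof}

\begin{nota}
Fix $r,s\geq0$. For partitions $\mu$ and $\nu$ with at most $r$ and at most $s$ parts, put
\[\tilde\mu:=\mu+(s^r),\qquad\hat\nu:=\nu+(r^s),\qquad[\mu,\nu]:=\tilde\mu\,\#\,\nu'\,.\]
We call $\lambda=[\mu,\nu]$ {\sl typical} if $e$ divides none of the hook lengths
\[h_\lambda(i,j)=\mu_i+\nu_j+r+s-i-j+1\qquad(1\leq i\leq r,\ 1\leq j\leq s)\,.\]
Let $\Sigma$ be the set of all $[\sigma,\tau]$ with $|\sigma|=|\mu|$ and $|\tau|=|\nu|$.
\end{nota}

\begin{prop}\label{P:typical}
Let $\lambda=[\mu,\nu]$ be typical, and put $Y:=Y(\Phi_r(\lambda))$. Then $Y\mid(Y^{\hat\nu})^\sharp\circ Y^\mu$, and
\begin{gather}
\ch Y=\sum_{\sigma,\tau}(Y^\mu:\sigma)(Y^\nu:\tau)\,\sch_{[\sigma,\tau]}\,,\label{E:prod}\\
\End(Y)\cong\End(Y^\mu)\otimes_\OO\End(Y^\nu)\,.\label{E:end}
\end{gather}
\end{prop}

\begin{proof}
For $I(r|s)$ the highest weight of $Y$ is $(\tilde\mu|\nu)$. Move the $r$th even letter past all the odd letters, then the $(r-1)$st, and so on. Suppose that every step so far has transferred one unit. When the $i$th even letter meets the $j$th odd letter, their entries are $\mu_i+s-j+1$ and $\nu_j+r-i$. The sum is $h_\lambda(i,j)$, so by Lemma~\ref{L:odd} this step transfers one unit too. At the end the odd letters come first, and the highest weight has odd part $\hat\nu$ and even part $\mu$. Lemma~\ref{L:levi}(b) gives the first claim.

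Let $\rho$ be a constituent of $Y$. Since $Y$ is a summand of both $M(\tilde\mu|\nu)$ and $M(\mu|\hat\nu)$, \ref{N:super}(a),(b) give
\[|\rho_{\leq r}|\geq|\mu|+rs\qquad\text{and}\qquad|(\rho')_{\leq s}|\geq|\nu|+rs\,.\]
The right sides add up to $n+rs$. The left sides add up to at most $n+rs$, since only nodes in the $r\times s$ rectangle are counted twice. So equality holds throughout. This means that $\rho$ contains the rectangle, has no node outside the first $r$ rows and $s$ columns, and lies in $\Sigma$.

Apply Lemma~\ref{L:levi}(c) to the initial order and, by symmetry, to the final one. For $[\sigma,\tau]\in\Sigma$ this gives
\[(Y:[\sigma,\tau])=(Y^{\tilde\mu}:\tilde\sigma)(Y^\nu:\tau)=(Y^\mu:\sigma)(Y^{\hat\nu}:\hat\tau)\,.\]
Setting $\tau=\nu$, and then $\sigma=\mu$, we obtain
\begin{equation}\label{E:column}
(Y^{\tilde\mu}:\tilde\sigma)=(Y^\mu:\sigma)\qquad\text{and}\qquad(Y^{\hat\nu}:\hat\tau)=(Y^\nu:\tau)\,.
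\end{equation}
This proves (\ref{E:prod}).

For a lattice $X$ and a set $\Pi$ of partitions, let $E_\Pi(X)$ be the image of $\End(X)$ in its action on the isotypic components of $K\otimes X$ indexed by $\Pi$. Let $\Sigma_1$ and $\Sigma_2$ be the sets of all $\tilde\sigma$ and of all $\hat\tau$, for $[\sigma,\tau]\in\Sigma$. Take $X:=Y^{\tilde\mu}\circ(Y^\nu)^\sharp$, and let $I_1$ be the set of even letters of $I(r|s)$. No $M(\delta)$ of level greater than $|\tilde\mu|$ has a constituent in $\Sigma$. So Lemma~\ref{L:levi}(b) gives $E_\Sigma(X)\cong\End(Y)$, and by Lemma~\ref{L:levi}(a) this algebra is the image of $\End(Y^{\tilde\mu})\otimes\End(Y^\nu)$.

Let $\eta$ and $\zeta$ be constituents of $Y^{\tilde\mu}$ and $Y^\nu$. As $\eta$ has at most $r$ parts and size $|\tilde\sigma|$, the function $\sch_{[\sigma,\tau]}$ appears in $\sch_\eta\sch_{\zeta'}$ only for $\eta=\tilde\sigma$ and $\zeta=\tau$, and then once. This gives the first isomorphism below, and symmetry gives the second:
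\begin{equation}\label{E:two}
\End(Y)\cong E_{\Sigma_1}(Y^{\tilde\mu})\otimes\End(Y^\nu)\cong\End(Y^\mu)\otimes E_{\Sigma_2}(Y^{\hat\nu})\,.
\end{equation}
Choose $\pi\unrhd\nu$ maximal in the block of $\nu$. It has at most $s$ parts. By \ref{N:known}(c), the numbers $\pi_j-j$ and the numbers $\nu_j-j$, for $j\leq s$, form the same multiset modulo $e$. So $[\mu,\pi]$ is typical. By maximality $\ch Y^\pi=\sch_\pi$, and hence $\End(Y^\pi)=\OO=E_{\Sigma_2}(Y^{\hat\pi})$ by (\ref{E:column}). Applying (\ref{E:two}) to $[\mu,\pi]$ gives $E_{\Sigma_1}(Y^{\tilde\mu})\cong\End(Y^\mu)$, and (\ref{E:end}) follows.
\end{proof}

With $s=\lambda_{r+1}$, every partition $\lambda$ has the form $[\mu,\nu]$. The hypothesis of Proposition~\ref{P:typical} is then also necessary.

\begin{thm}\label{T:product}
Let $\lambda$ be any partition, let $r\geq0$ and $s:=\lambda_{r+1}$, and write $\lambda=[\mu,\nu]$. The following are equivalent.

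{\rm (a)} No hook length $h_\lambda(i,j)$ with $i\leq r$ and $j\leq s$ is divisible by $e$.

{\rm (b)} $\ch Y(\Phi_r(\lambda))=\sum_{\sigma,\tau}(Y^\mu:\sigma)(Y^\nu:\tau)\,\sch_{[\sigma,\tau]}$.

{\rm (c)} Every constituent of $Y(\Phi_r(\lambda))$ has the form $[\sigma,\tau]$ with $|\sigma|=|\mu|$ and $|\tau|=|\nu|$.

\noindent
When they hold, $\End(Y(\Phi_r(\lambda)))\cong\End(Y^\mu)\otimes_\OO\End(Y^\nu)$.
\end{thm}

\begin{proof}
It remains to show that (c) implies (a). We use induction on $r$, and may assume $r,s\geq1$. Put $Y:=Y(\Phi_r(\lambda))$ and $Y_2:=Y(\Phi_{r-1}(\lambda_{>1}))$.

By Proposition~\ref{P:cut} and Lemma~\ref{L:fixed}(b), $Y_2\mid Y^{(\lambda_1)}$. So each constituent $\eta$ of $Y_2$ arises from some $\rho\in\Sigma$ by removing a horizontal strip, and $\eta_i\geq\rho_{i+1}$ for all $i$. Hence $\eta$ contains $(s^{r-1})$, and $|\eta_{>r-1}|\geq|\nu|$. On the other hand, $\eta$ is a constituent of $M((\lambda_2,\ldots,\lambda_r)|\nu)$. By \ref{N:super}(b) this gives $\eta_r\leq s$ and $|\eta_{>r-1}|\leq|\nu|$. Thus (c) holds for $\lambda_{>1}$ and $r-1$. By induction, no hook length in rows $2,\ldots,r$ of the rectangle is divisible by $e$.

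Suppose that $e$ divides $h:=h_\lambda(1,j)$, with $j\leq s$ as small as possible. Remove the corresponding rim hook from $\lambda$ to get $\kappa$. Since $\lambda_{r+1}=s$, this rim hook contains $(r,s)$ and $(r+1,s)$, and $\kappa_r=s-1$.

Let $\rho\in\Sigma$ be such that $\rho/\kappa$ is a rim hook. The contents of its nodes are $h$ consecutive integers, and $(r,s)$ is its leftmost node in row $r$. So exactly $|\rho_{\leq r}|-|\kappa_{\leq r}|$ of these contents are at least $s-r$. This number is the same for $\rho$ as for $\lambda$, and hence $\rho=\lambda$. By (c) and the Murnaghan--Nakayama rule, $\langle\ch Y,\pw_h\sch_\kappa\rangle=\pm1$.

Work with $I(r|s)$. By (\ref{E:pair}) and Lemma~\ref{L:frob}(b), $Y$ occurs in a positive polynomial $\ell_Z\,\sch_\kappa(x|y)$, where $\ell_Z$ involves only $x$ or only $y$. If it involves only $y$, this polynomial has $x$-degree at most $|\kappa_{\leq r}|<|\lambda_{\leq r}|$. This is impossible, as $(\lambda_{\leq r}|\nu)$ is a weight of $Y$.

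So $\ell_Z$ involves only $x$, and every weight of $Y$ has $y$-degree at most $|(\kappa')_{\leq s}|$. The rim hook $\lambda/\kappa$ meets each of the columns $j,\ldots,s$, and meets column $s$ at least twice. Therefore
\[|(\kappa')_{\leq s}|\leq|\nu|+rs-(s-j+2)\,.\]
However, each of the first $(r-1)s+j-1$ reflections in the proof of Proposition~\ref{P:typical} transfers one unit. They produce a weight of $Y$ of $y$-degree $|\nu|+rs-(s-j+1)$, a contradiction.
\end{proof}

\section{JM-Partitions}\label{S:JM}

\begin{defn}
A partition $\lambda$ is a {\sl JM-partition} if, for each node whose hook length is divisible by $e$, the function $\val\circ\,h_\lambda$ is constant on the row or on the column of that node. Following \cite{DL}, with $e$ in place of $p$, we put
\[\Phi(\lambda):=\big((\lambda'(0))'\ \big|\ \lambda'-\lambda'(0)\big)\,.\]
The first component arises from $\lambda$ by deleting groups of $e$ equal parts for as long as possible. The second is the conjugate of the partition formed by the deleted parts.
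\end{defn}

Call a row or column {\sl $d$-divisible} if all its hook lengths are divisible by $d$.

\begin{lem}\label{L:JM}
{\rm (a)} An $e$-divisible row and an $e$-divisible column have no node in common.

{\rm (b)} Suppose that, for each $d\in\cD$, every node with hook length divisible by $d$ lies in a $d$-divisible row or column. Then $\lambda$ is a JM-partition.
\end{lem}

\begin{proof}
If row $i$ is $e$-divisible, its last hook length exceeds $1$. Then $\lambda_i=\lambda_{i+1}$, so $h_\lambda(i,j)=h_\lambda(i+1,j)+1$ for all $j\leq\lambda_i$. This proves (a).

For (b), take a node at which $\val\circ\,h_\lambda$ equals $k>0$. After conjugating if necessary, this function is at least $k$ on the column of the node. If it exceeded $k$ at some node of that column, the row of that node would be $e$-divisible, contrary to (a).
\end{proof}

The next lemma is a form of Fayers's description of JM-partitions \cite[Proposition 2.1]{Fa2}.

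\begin{lem}\label{L:cut}
Let $\lambda$ be a JM-partition. Let $r$ be the greatest length of an $e$-divisible column, or $0$ if there is none, and write $\lambda=[\mu,\nu]$ with $s=\lambda_{r+1}$. Then $[\mu,\nu]$ is typical, $\mu$ and $\nu$ are Carter partitions, and $\Phi_r(\lambda)=\Phi(\lambda)$.
\end{lem}

\begin{proof}
Let $e\mid h_\lambda(i,j)$. If $i\leq r$, then row $i$ is not $e$-divisible, by Lemma~\ref{L:JM}(a). So $\val\circ\,h_\lambda$ is constant on column $j$. That column then has length at most $r$, whence $j>s$. If $i>r$, then column $j$ is not $e$-divisible, so $\val\circ\,h_\lambda$ is constant on row $i$. The hook lengths to the right of the rectangle are those of $\mu$, and the ones below it are those of $\nu'$. This proves the first two claims.

If $r>0$ then $\lambda_r>\lambda_{r+1}$, so the $e$-regular partition $\mu$ has exactly $r$ parts. Hence every group of $e$ equal parts of $\lambda$ lies in $\lambda_{>r}$, and
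\[\Phi(\lambda)=\big(\lambda_{\leq r}\,\#\,\nu(0)'\ \big|\ \nu-\nu(0)\big)\,.\]
Each column of $\nu$ is either $e$-divisible or has no hook length divisible by $e$. If a column of length $k$ is $e$-divisible, its last node shows that $\nu_k-\nu_{k+1}\geq e$. Delete the first $e$ columns of length $k$. This preserves $\nu(0)$, and it preserves the remaining hook lengths modulo $e$. Repeating the step, we reach an $e$-core, which must be $\nu(0)$. By \ref{N:known}(d), $(Y^{\nu(0)})^\sharp$ has character $\sch_{\nu(0)'}$. Thus $\Mull(\nu(0))=\nu(0)'$.
\end{proof}

For the converse of the main theorem we need a test in terms of rim hooks. Call a rim hook {\sl $d$-flat} if all its rows have length at least $d$, and {\sl $d$-steep} if all its columns do. For $k\geq2$, let $\omega_k$ be the self-conjugate partition $(k,k,k-1,\ldots,3,2)$ with $k$ parts. Thus $\omega_2=(2,2)$ and $\omega_3=(3,3,2)$.

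\begin{lem}\label{L:flat}
Let $d\geq2$. Suppose that every rim hook of $\lambda$ of length divisible by $d$ is $d$-flat or $d$-steep. If $d=2$, suppose also that no $\omega_k$ is a corner of $\lambda$. Then every node with hook length divisible by $d$ lies in a $d$-divisible row or column.
\end{lem}

\begin{proof}
After conjugating if necessary, the rim hook of the given node is $d$-flat. Let $g$ be its gap, and let $b$ be the least bead greater than $g$. By \ref{N:part}(b), $b-g\geq d$, so $b-d,\ldots,b-1$ are gaps. It suffices to show that all beads greater than $b$ are congruent to $b$ modulo $d$. For then all beads greater than $g$ are congruent to the bead of our node, and hence to $g$.

Otherwise, let $z>b$ be the least bead not congruent to $b$. Choose a gap $g'\equiv z\pmod d$ with $b-d<g'<b$. The rim hook of $(g',z)$ has a row of length $b-g'<d$, so it is $d$-steep. Hence $z-1,\ldots,z-d+1$ are beads. They are all at least $b$, so they are congruent to $b$ by the choice of $z$. This forces $d=2$.

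Now the beads in $[b,z)$ have the parity of $b$, and by steepness this interval has no two consecutive gaps. So these beads are $b,b+2,\ldots,z-1$. The corner whose top left node is $(b-2,z)$ is then some $\omega_k$, a contradiction.
\end{proof}

\section{Labelling Specht Lattices as Signed Young Lattices}\label{S:label}

\begin{thm}\label{T:main}
Let $\OO$ and $q$ be as in \ref{N:ring}, with any $e\geq2$ and any $p\geq0$. For a partition $\lambda$, the following are equivalent.

{\rm (a)} $\lambda$ is a JM-partition.

{\rm (b)} $S^\lambda\cong Y(\Phi(\lambda))$.

{\rm (c)} $S^\lambda$ is a signed Young lattice.

{\rm (d)} Some non-zero signed Young lattice has $\lambda$ as its only constituent.
\end{thm}

Let $\cC$ be the set of partitions satisfying (d). The lattice in (d) may be taken indecomposable. Twisting shows that $\cC$ is closed under conjugation. Lemma~\ref{L:fixed}(a), with $a=\lambda_1$, shows that it is closed under deleting the first row. So every corner of a member of $\cC$ lies in $\cC$. We now check the hypotheses of Lemma~\ref{L:flat}.

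\begin{lem}\label{L:rim}
If $\lambda\in\cC$ and $d\in\cD$, then every rim hook of $\lambda$ of length divisible by $d$ is $d$-flat or $d$-steep.
\end{lem}

\begin{proof}
Passing to a corner, we may assume that the rim hook $\lambda/\kappa$ belongs to the node $(1,1)$. Let $h$ be its length and $k:=\lambda_1'$ its number of rows. Let $Y$ be an indecomposable signed Young lattice whose only constituent is $\lambda$, and work with $I(n|n)$.

Since $\langle\sch_\lambda,\pw_h\sch_\kappa\rangle\neq0$, (\ref{E:pair}) shows that $Y$ occurs in $\pw_h(x)\sch_\kappa(x|y)$ or in $\pw_h(y)\sch_\kappa(x|y)$. By symmetry it is enough to show that the rim hook is $d$-flat in the first case. By Lemma~\ref{L:frob}(b), $Y$ then occurs in $\ell_Z\,\sch_\kappa(x|y)$, for some $Z$ that occurs in $\pw_h(x)$ and has $\ell_Z\in\Z[x^d]$. The label of $Z$ has the form $(d\eta|\varnothing)$, so $Z\cong Y^{d\eta}$.

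Let $\zeta$ be a constituent of $Z$. Then $\sch_\zeta(x|y)-\ell_Z$ is positive, so $Y$ occurs in $(\sch_\zeta\sch_\kappa)(x|y)$ by \ref{N:pos}. By (\ref{E:pair}),
\begin{equation}\label{E:skew}
\langle\sch_{\lambda/\kappa},\sch_\zeta\rangle\neq0\quad\text{for every constituent $\zeta$ of $Y^{d\eta}$.}
\end{equation}
As $Z$ occurs in $\pw_h(x)$ but not in $\pw_h(y)$, we have $\langle\ch Z,\pw_h\rangle\neq0$. So some hook partition is a constituent of $Z$. By (\ref{E:skew}) it is contained in $\lambda$, and since it has size $h$ it equals $(\lambda_1,1^{k-1})$. It dominates $d\eta$, so $\eta$ has at least $k$ parts.

Let $c_1\geq\cdots\geq c_k$ be the row lengths of $\lambda/\kappa$. The difference $\hh_{c_1}\cdots\hh_{c_k}-\sch_{\lambda/\kappa}$ is a non-negative sum of Schur functions. So (\ref{E:skew}), with $\zeta=d\eta$, gives $d\eta\unrhd(c_1,\ldots,c_k)$. Hence $\eta$ has exactly $k$ parts, and $c_k\geq d\eta_k\geq d$.
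\end{proof}

\begin{lem}\label{L:omega}
If $e=2$, then no $\omega_k$ lies in $\cC$.
\end{lem}

\begin{proof}
Suppose that $(2,2)$ is the only constituent of an indecomposable signed Young lattice $Y$, and work with $I(4|4)$. By Lemma~\ref{L:frob}(a) and symmetry, the four polynomials
\[\pw_2(x),\qquad\sch_{(2)}(x|y)-\pw_2(x),\qquad\pw_2(y),\qquad\sch_{(1,1)}(x|y)-\pw_2(y)\]
are positive. As $\sch_{(2,2)}$ does not appear in $\sch_{(2)}\sch_{(1,1)}$, the lattice $Y$ occurs neither in $\pw_2(x)\sch_{(1,1)}(x|y)$ nor in $\pw_2(y)\sch_{(2)}(x|y)$. But $\sch_{(2,2)}$ appears in both $\pw_2\sch_{(2)}$ and $\pw_2\sch_{(1,1)}$. So $Y$ occurs in both $\pw_2(x)\sch_{(2)}(x|y)$ and $\pw_2(y)\sch_{(1,1)}(x|y)$. Every weight of $Y$ therefore has an entry at least $2$ at some even letter, and also at some odd letter. Thus $Y\mid M((2)|(2))$. This lattice has character $\sch_{(2)}\sch_{(1,1)}$, a contradiction.

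Now let $k\geq3$, and suppose that $\omega_k$ is the only constituent of a signed Young lattice $Y\neq0$. The addable nodes of $\omega_k$ of one of the two residues are exactly the nodes $(i,k+3-i)$ with $3\leq i\leq k$. Adding all of them gives the partition $(k,k,k,k-1,\ldots,3)$ with $k$ parts. By \ref{N:known}(c), this is the only constituent of $Y\circ M^{(1^{k-2})}$ in its block, so it lies in $\cC$. Deleting its first row and first column gives $\omega_{k-1}\in\cC$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume (a), and write $\lambda=[\mu,\nu]$ as in Lemma~\ref{L:cut}. Put $Y:=Y(\Phi(\lambda))=Y(\Phi_r(\lambda))$. By \ref{N:known}(d), $Y^\mu\cong S^\mu$ and $Y^\nu\cong S^\nu$. Proposition~\ref{P:typical} now gives $\ch Y=\sch_\lambda$ and $Y\mid M(\varnothing|\hat\nu)\circ S^\mu$. By \ref{N:known}(a), $Y$ is therefore a quotient of
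\[M(\varnothing|\hat\nu)\circ M(\varnothing|\mu')\cong M(\varnothing|\lambda')\,.\]
As $\lambda$ has multiplicity $1$ in this lattice, it has only one torsion-free quotient with character $\sch_\lambda$, namely $S^\lambda$. This proves (b).

Clearly (b) implies (c), and (c) implies (d). Assume (d). By Lemmas~\ref{L:rim} and~\ref{L:omega}, the hypotheses of Lemma~\ref{L:flat} hold for every $d\in\cD$; note that $2\in\cD$ only if $e=2$. Lemma~\ref{L:JM}(b) then gives (a).
\end{proof}

\section{Some Consequences}\label{S:conseq}

\begin{noth}\label{N:field}{\bf Reduction to fields.}
Let $e\geq3$. Then $1+q$ is non-zero in $F$, so the computation in \ref{N:schur} is valid over $F$, and $\End(F\otimes V)=F\otimes\cS$. By lifting idempotents, the modules $Y_F(\alpha|e\beta):=F\otimes Y(\alpha|e\beta)$ are the distinct indecomposable signed Young modules over $F$. Multiplicities of summands are preserved, and $\End(F\otimes Y)=F\otimes\End(Y)$.

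In particular, for $q=1$ our labels are Donkin's. Theorem~\ref{T:product} then describes ordinary characters and endomorphism algebras of signed Young modules of symmetric groups.
\end{noth}

\begin{cor}\label{C:field}
Consider the Hecke algebra of $\mathfrak S_n$ over any field $F$, with finite quantum characteristic $e\geq3$. The following are equivalent.

{\rm (a)} $\lambda$ is a JM-partition.

{\rm (b)} $S^\lambda_F\cong Y_F(\Phi(\lambda))$.

{\rm (c)} $S^\lambda_F$ is a signed Young module.

{\rm (d)} $S^\lambda_F$ is simple.
\end{cor}

\begin{proof}
Theorem~\ref{T:main} shows that (a) implies (b), and (b) implies (c).

Assume (c). Take duals with respect to the anti-automorphism that fixes each $T_k$. Every $M(\gamma)$ is self-dual, by the diagonal form that gives a word with $t$ inversions the norm $q^t$. So an indecomposable signed Young module has the same weights as its dual, and is self-dual by Corollary~\ref{C:hw}. Simple modules are self-dual too \cite{DJ1}. Hence a simple quotient of $S^\lambda_F$ embeds in $S^\lambda_F$. For $e\neq2$ one has $\End(S^\lambda_F)=F$ \cite[Corollary 8.7]{DJ2}, so $S^\lambda_F$ is simple.

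That (d) implies (a) for $e\geq3$ is the reducibility theorem of Fayers \cite{Fa1} and Lyle \cite{Ly}.
\end{proof}

Only this last implication is taken from the classification of simple Specht modules. In particular, the argument gives another proof of Fayers's theorem \cite{Fa2} that JM-partitions index simple Specht modules.

\begin{eg}
(a) Let $e=4$ and $\lambda=(6,2,1^4)$. The only hook lengths divisible by $4$ are at $(1,3)$, which is alone in its column, and at $(3,1)$, which is alone in its row. So $S^\lambda_F$ is simple and isomorphic to $Y_F((6,2)|(4))$.

(b) Let $q=1$ and $p=3$, and take $\lambda=(4,4,1^b)$ with $b\geq1$, and $r=2$. Then $\mu=(3,3)$ and $\nu=(b)$, and the hook lengths in the rectangle are $b+5$ and $b+4$. So the product formula holds if and only if $3\mid b$. Since $\ch Y^{(3,3)}=\sch_{(3,3)}+\sch_{(5,1)}$, in that case
\[\ch Y((4,4)|(b))=\sch_{(4,4,1^b)}+\sch_{(6,2,1^b)}\,.\]

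(c) Let $q=1$ and $\OO=\Z_2$. Then $(5,1,1)$ is a JM-partition, so $S^{(5,1,1)}\cong Y((5)|(2))$, although its reduction modulo $2$ is not simple. By contrast, $S^{(2,2)}$ has simple reduction and is not a signed Young lattice. So the hypothesis $e\geq3$ in Corollary~\ref{C:field} cannot be dropped.
\end{eg}

\appendix

\section{Appendix: Proofs of Proposition~\ref{P:tri} and Lemma~\ref{L:odd}}\label{S:app}

The first argument adapts the triangularity method of Beilinson, Lusztig and MacPherson \cite{BLM}. The second follows Serganova's argument, as presented in \cite[\S4]{BK}.

\begin{proof}[Proof of Proposition~\ref{P:tri}]
Identify $I$ with $\{1,\ldots,|I|\}$. For words $\mathbf i,\mathbf j$ put $\|\mathbf i,\mathbf j\|:=\sum_t(i_t-j_t)^2$. This depends only on the type $A$ of the pair, and we also write it $\|A\|$. Let $c_A(\mathbf i,\mathbf j)$ be the coefficient of $v_{\mathbf i}$ in $\phi_A(v_{\mathbf j})$. We claim the following.

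\smallskip
(i) If $(\mathbf i,\mathbf j)$ has type $A$, then $c_A(\mathbf i,\mathbf j)$ is a unit. For any other pair it is zero unless $\|\mathbf i,\mathbf j\|<\|A\|$.

(ii) Let $c_A(\mathbf i,\mathbf j)\neq0$. If $\phi_A$ is raising, then $i_t\leq j_t$ for all $t$. If it is lowering, then $i_t\geq j_t$ for all $t$.

\smallskip\noindent
Both hold by definition when $\mathbf j$ is weakly increasing. Suppose that they hold for $\mathbf j$, and that $j_k<j_{k+1}$. Applying $T_k$ gives
\[c_A(\mathbf i,\mathbf j^*)=u\,c_A(\mathbf i^*,\mathbf j)+\begin{cases}(q-1)\,c_A(\mathbf i,\mathbf j)&\text{if }i_k>i_{k+1},\\0&\text{otherwise,}\end{cases}\]
with $u$ a unit. The pairs $(\mathbf i,\mathbf j^*)$ and $(\mathbf i^*,\mathbf j)$ have the same type. If $i_k>i_{k+1}$, then $\|\mathbf i,\mathbf j^*\|<\|\mathbf i,\mathbf j\|$, and either system of inequalities in (ii) passes from $(\mathbf i,\mathbf j)$ to $(\mathbf i,\mathbf j^*)$. So (i) and (ii) hold for $\mathbf j^*$, and by induction for all words.

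Let $A$ be admissible. Take a pair $(\mathbf i,\mathbf j)$ of type $A$, and let $\mathbf k$ be the entrywise minimum of $\mathbf i$ and $\mathbf j$. Let $B$ and $C$ be the types of $(\mathbf i,\mathbf k)$ and $(\mathbf k,\mathbf j)$. They are lower and upper triangular, and their non-zero off-diagonal entries are those of $A$. So they are admissible, and $\|B\|+\|C\|=\|A\|$.

Now consider any words with $c_B(\mathbf i,\mathbf k)\,c_C(\mathbf k,\mathbf j)\neq0$. By (ii), $k_t\leq\min(i_t,j_t)$ for all $t$. With (i) this gives
\[\|\mathbf i,\mathbf j\|\leq\|\mathbf i,\mathbf k\|+\|\mathbf k,\mathbf j\|\leq\|A\|\,.\]
Equality holds throughout exactly when $\mathbf k$ is the entrywise minimum and the two pairs have types $B$ and $C$. In that case $(\mathbf i,\mathbf j)$ has type $A$. Hence $\phi_B\phi_C$ is a unit multiple of $\phi_A$ plus a combination of elements $\phi_{A'}$ with $\|A'\|<\|A\|$. Induction on $\|A\|$ completes the proof.
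\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:odd}]
By symmetry we may assume that $a$ is even. Put $k:=\gamma_a$ and $l:=\gamma_b$, and let $0\neq v\in\xi_\gamma L_Y$. Let $\phi^+$ be the sum of the $\phi_A$ whose only non-zero off-diagonal entry is $A_{ab}=1$, and define $\phi^-$ in the same way with $A_{ba}=1$.

The two orders on $I$ have the same initial segments, with one exception. So the new highest weight agrees with $\gamma$ outside $\{a,b\}$. It is obtained by moving $t$ units from $a$ to $b$, where $t\geq0$ is the largest number for which this gives a weight of $Y$. The corresponding weight space of $L_Y$ is spanned by $\phi_Av$, where the only possible non-zero off-diagonal entry of $A$ is $A_{ba}=t$. By admissibility $t\leq1$, and $t=1$ if and only if $\phi^-v\neq0$.

We compute on the generator of $M(\gamma)$. We write words in place of basis vectors and omit the other letters. Then
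\[\phi^-(a^kb^l)=\sum_{i=1}^ka^{i-1}ba^{k-i}b^l,\qquad\phi^+(a^kb^l)=\sum_{j=0}^{l-1}(-q)^{-j}a^kb^jab^{l-1-j}\,.\]
Put $w:=\sum_{i=1}^k\sum_{j=0}^{l-1}(-q)^{-j}a^{i-1}ba^{k-i}b^jab^{l-1-j}$. Since $\phi^\pm$ commute with $H_n$, we obtain
\[\phi^+\phi^-(a^kb^l)=[k]\,a^kb^l-q^{-1}w,\qquad\phi^-\phi^+(a^kb^l)=q^{1-l}[l]\,a^kb^l+w\,.\]
Hence $(q^l\phi^+\phi^-+q^{l-1}\phi^-\phi^+)\xi_\gamma=[k+l]\xi_\gamma$. As $\phi^+v=0$, it follows that $q^l\phi^+\phi^-v=[k+l]v$.

If $e\nmid k+l$, then $\phi^-v\neq0$. Conversely, suppose that $\phi^-v\neq0$. Then $v\in\xi_\gamma\cS\phi^-v$, because $L_Y$ is simple. Since $\gamma$ is the highest weight, Proposition~\ref{P:tri} shows that this space is spanned by $\phi^+\phi^-v$. So $[k+l]v\neq0$, that is, $e\nmid k+l$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BLM} A.~A. Beilinson, G. Lusztig and R. MacPherson, A geometric setting for the quantum deformation of $GL_n$, Duke Math. J. 61 (1990), 655--677.

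\bibitem{BR} A. Berele and A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987), 118--175.

\bibitem{BK} J. Brundan and J. Kujawa, A new proof of the Mullineux conjecture, J. Algebraic Combin. 18 (2003), 13--39.

\bibitem{DL} S. Danz and K.~J. Lim, Signed Young modules and simple Specht modules, Adv. Math. 307 (2017), 369--416; arXiv:1504.02823.

\bibitem{DJ1} R. Dipper and G. James, Representations of Hecke algebras of general linear groups, Proc. London Math. Soc. 52 (1986), 20--52.

\bibitem{DJ2} R. Dipper and G. James, $q$-tensor space and $q$-Weyl modules, Trans. Amer. Math. Soc. 327 (1991), 251--282.

\bibitem{Do1} S. Donkin, The $q$-Schur Algebra, London Math. Soc. Lecture Note Ser. 253, Cambridge University Press, 1998.

\bibitem{Do2} S. Donkin, Symmetric and exterior powers, linear source modules and representations of Schur superalgebras, Proc. London Math. Soc. 83 (2001), 647--680.

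\bibitem{DG} S. Donkin and H. Geranios, Decompositions of some Specht modules I, J. Algebra 550 (2020), 1--22.

\bibitem{DGW} J. Du, H. Gu and J. Wang, Irreducible representations of $q$-Schur superalgebras at a root of unity, J. Pure Appl. Algebra 218 (2014); arXiv:1301.0161.

\bibitem{DLZ} J. Du, Y. Lin and Z. Zhou, Polynomial super representations of $U_q^{\mathrm{res}}(\mathfrak{gl}_{m|n})$ at roots of unity, arXiv:1804.02126.

\bibitem{DR} J. Du and H. Rui, Quantum Schur superalgebras and Kazhdan--Lusztig combinatorics, J. Pure Appl. Algebra 215 (2011); arXiv:1010.3800.

\bibitem{Fa1} M. Fayers, Reducible Specht modules, J. Algebra 280 (2004), 500--504.

\bibitem{Fa2} M. Fayers, Irreducible Specht modules for Hecke algebras of type A, Adv. Math. 193 (2005), 438--452.

\bibitem{GLOW} E. Giannelli, K.~J. Lim, W. O'Donovan and M. Wildon, On signed Young permutation modules and signed $p$-Kostka numbers, J. Group Theory 20 (2017); arXiv:1505.01073.

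\bibitem{He} D.~J. Hemmer, Irreducible Specht modules are signed Young modules, J. Algebra 305 (2006), 433--441.

\bibitem{JM} G. James and A. Mathas, A $q$-analogue of the Jantzen--Schaper theorem, Proc. London Math. Soc. 74 (1997), 241--274.

\bibitem{Ka} V.~G. Kac, Representations of classical Lie superalgebras, Lecture Notes in Math. 676, Springer, 1978, 597--626.

\bibitem{Ly} S. Lyle, Some $q$-analogues of the Carter--Payne theorem, J. Reine Angew. Math. 608 (2007), 93--121.

\bibitem{Mac} I.~G. Macdonald, Symmetric Functions and Hall Polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{Mat} A. Mathas, Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group, University Lecture Series 15, Amer. Math. Soc., 1999.

\end{thebibliography}

\end{document}
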